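\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vp}{\varphi}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Blow-up for density-dependent Navier-Stokes]{Blow-up of small smooth solutions of the 3D inhomogeneous Navier-Stokes equations with density-dependent viscosity in a domain with a conical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unforced three-dimensional inhomogeneous Navier-Stokes equations with density-dependent viscosity, under the slip boundary condition, in a bounded domain which is smooth except for one nearly flat conical point. For every nonconstant smooth viscosity law we construct smooth data, with density arbitrarily close to a positive constant and velocity arbitrarily small in $H^2$, whose strong solution blows up in finite time. In the same domain and symmetry class, small solutions are global if the viscosity is constant, or if the smallness may depend on $\|\nabla\mu(\rho_0)\|_{L^q}$. Thus in this setting the dependence on the viscosity gradient, which appears in the global existence theorem of Huang and Wang, cannot be removed.

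AMS: 35Q35, 35B44, 76D03
\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid of variable density, filling a bounded domain $\Omega\subset\R^3$ along whose boundary it slips, is governed by
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\qquad \dv u=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)Du)+\nabla P=0,\\
&u\cdot n=0,\quad (Du\,n)_{\rm tan}=0\quad\text{on }\partial\Omega,\\
&\rho|_{t=0}=\rho_0,\quad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$. We write $Du=\frac12(\nabla u+(\nabla u)^T)$, and $n$ is the outer normal. The viscosity law satisfies
\begin{equation}\label{mu}
\mu\in C^1[0,\infty),\qquad \mu\ge\underline\mu>0 .
\end{equation}

For constant $\mu$, the theory of weak and strong solutions goes back to Kazhikhov (see \cite{AKM}) and Ladyzhenskaya-Solonnikov \cite{LS}, and vacuum was admitted by Simon \cite{Simon}. In three dimensions, small velocities give global solutions, and the threshold does not depend on any derivative of the density. See Craig-Huang-Wang \cite{CHW} and Danchin-Mucha \cite{DM}.

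For variable $\mu$, Lions \cite{Lions} constructed global weak solutions and raised the question of their regularity. Desjardins \cite{Des} obtained higher integrability in two dimensions when the viscosity is nearly constant; see also \cite{PW}. Cho-Kim \cite{CK} constructed local strong solutions. The basic global result is due to Huang-Wang \cite{HW}, and a similar one was obtained by Zhang \cite{Zhang}.

\begin{theorem}[\cite{HW}]\label{thmHW}
Let $\Omega$ be smooth and replace the slip condition by $u=0$ on $\partial\Omega$. Let $0\le\rho_0\in W^{1,q}$ with $3<q<\infty$, and let $u_0\in H^2\cap H^1_0$ be solenoidal and satisfy the compatibility condition of \cite{CK}. The strong solution is global if $\|\nabla u_0\|_{L^2}$ is below a threshold determined by $\Omega$, $q$, $\sup\rho_0$, the bounds of the viscosity, and $M=\|\nabla\mu(\rho_0)\|_{L^q}$.
\end{theorem}

Further global results include \cite{AZ,HLL,NW,HLZ} in three dimensions and \cite{LZ} in two dimensions. In each of them the hypotheses involve some regularity of the initial viscosity. For a modified stress containing only the vorticity, large planar solutions are global \cite{YZZ}. It is natural to ask whether the dependence on $M$ is a defect of the method, or whether a transported viscosity can make a small smooth solution singular. The singularities of the homogeneous equations obtained by OpenAI and announced by Alp\"oge-Buckmaster (see \cite{LR} for an account) have unbounded velocity and do not bear on this question.

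We show that the second alternative occurs in a domain with one conical point. Let $\theta$ be the angle around the $x_3$-axis, and put
\begin{equation}\label{cone}
\begin{gathered}
\K=\{x\ne0:\ x_3/|x|>\delta H(\theta)+c(\delta)\},\\
H(\theta)=-\tfrac54\cos3\theta-\tfrac{64}{35}\cos6\theta .
\end{gathered}
\end{equation}
Here $\delta>0$ is any sufficiently small number, and $c(\delta)=O(\delta^2)$ is given by Lemma \ref{eigen}. Let $G$ be the group generated by $\theta\mapsto\theta+2\pi/3$ and $\theta\mapsto-\theta$. We call $G$-invariant sets and functions, and $G$-equivariant vector fields, \emph{symmetric}. From now on, $\Omega$ is any bounded symmetric domain which coincides with $\K$ near the origin and whose boundary is $C^\infty$ elsewhere. Set
\[
V=\{\vp\in H^1(\Omega;\R^3):\ \vp\text{ is symmetric},\ \dv\vp=0,\ \vp\cdot n=0\}.
\]
Fix $\bar\rho>0$. We consider symmetric densities with
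\begin{equation}\label{data}
\rho_0\in W^{1,\infty},\qquad \tfrac12\bar\rho\le\rho_0\le2\bar\rho,\qquad |\mu(\rho_0)-\mu(\bar\rho)|\le\epsilon_0\,\mu(\bar\rho),
\end{equation}
and velocities $u_0\in V$ which satisfy, for some $g\in L^2$, the compatibility condition
\begin{equation}\label{comp}
2\int\mu(\rho_0)Du_0:D\vp\,dx=\int g\cdot\vp\,dx\qquad\text{for all }\vp\in V .
\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{ns} with
\begin{gather*}
\rho\in W^{1,\infty}(\Omega\times(0,T)),\qquad u\in L^\infty(0,T;W^{1,4})\cap L^2(0,T;H^2\cap W^{1,\infty}),\\
u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{gather*}
The first result says that the usual small-data theory is valid in $\Omega$.

\begin{theorem}\label{thmWP}
There are positive constants $\epsilon_0,\beta_0,c,C$ such that, if \eqref{data} and \eqref{comp} hold with $\|g\|_{L^2}\le\beta_0$, then \eqref{ns} has a unique strong solution on a maximal interval $[0,T^*)$. It is symmetric, and:

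(1) $\|u(t)\|_{W^{1,4}}+\|u_t(t)\|_{L^2}\le Ce^{-ct}\|g\|_{L^2}$ for $t<T^*$.

(2) If $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty,\qquad \sup_{t<T^*}\|\rho(t)\|_{C^\gamma}=\infty\quad\text{for every }\gamma\in(0,1).
\end{equation}

(3) For $q>3$ and $M>0$ there is $\beta_1(q,M)>0$ such that $T^*=\infty$ whenever $\|\nabla\mu(\rho_0)\|_{L^q}\le M$ and $\|g\|_{L^2}\le\beta_1(q,M)$. In particular, for constant $\mu$ the threshold is independent of $\rho_0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{mu} and $\mu'(\bar\rho)\ne0$. For every $\kappa>0$ there are data as in Theorem \ref{thmWP}, with $\rho_0\in C^\infty(\overline\Omega)$, $u_0\in H^2\cap W^{1,\infty}$, and $(\rho_0,u_0)=(\bar\rho,0)$ near the origin, such that
\[
\|\rho_0-\bar\rho\|_{L^\infty}+\|u_0\|_{H^2}+\|g\|_{L^2}\le\kappa\qquad\text{and}\qquad T^*\le\kappa .
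\]
In particular \eqref{crit} holds. If $\mu$ is $C^\infty$, then $u_0\in C^\infty(\overline\Omega)$. The bound $T^*\le\kappa$ persists for all data satisfying \eqref{data} and \eqref{comp} for which $(\rho_0,g)$ is close enough to the constructed pair in $L^\infty\times L^2$.
\end{theorem}

Every nonconstant law has such a value $\bar\rho$, and one domain serves for all laws.

We describe the mechanism. At small scales the velocity solves a Stokes problem. The cone is tuned so that its leading Stokes flow $U$ is homogeneous of degree one. This flow brings fluid to the vertex along six rays of the wall, which form two classes not related by symmetry. We feed the two classes with fluids of slightly different viscosity. The flow then prints a fixed angular pattern of viscosity on smaller and smaller dyadic shells. Each shell which carries the pattern multiplies the strain rate inside it by a fixed factor larger than one. So the times needed to print successive shells form a convergent geometric series, and the density cannot stay continuous at the vertex. A flat wall gives no gain, because $(-x_1,-x_2,2x_3)$ solves the Stokes system for every viscosity $\mu(x_1,x_2)$. For the cone \eqref{cone} the gain appears at order $\delta^2$, and we compute it explicitly.

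The use of corners and discrete symmetries to produce singularities is due to Elgindi-Jeong \cite{EJ1,EJ2}, for the Euler equations. Feedback between a transported quantity and a hyperbolic flow at a wall is the idea of Kiselev-\v Sver\'ak \cite{KS}. That rough coefficients can amplify gradients by a power of the scale is classical \cite{Meyers}, as is the use of dual singular solutions at a vertex \cite{KMR}. We control inertia by Hoff's material derivative estimate \cite{Hoff} and a time translation estimate of the kind used in \cite{AKM,Simon}.

\begin{remark}
By reflection, symmetric solutions in $\Omega$ correspond to slip solutions in the sector $\Omega\cap\{0<\theta<\pi/3\}$. There both theorems hold without any symmetry hypothesis.
\end{remark}

\begin{remark}
The vertex is used in an essential way, although the cone is as flat as we wish. At the vertex $\nabla u$ is bounded but in general discontinuous, also for constant $\mu$. We do not settle the question for smooth domains, for the no-slip condition, or in two dimensions. The proof is by contradiction and does not locate the first singular point.
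\end{remark}

Section 2 treats the Stokes problem near the vertex. Section 3 contains the a priori estimates and the proofs of the theorems.

\section{Preliminaries}

After rescaling we assume $\bar\rho=\mu(\bar\rho)=1$. We write $r=|x|$, $\omega=x/r$, $z=\omega_3$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and
\[
|u|_*=|\nabla u|+|u|/r,\qquad \fa(u,\vp)=2\int\mu\,Du:D\vp\,dx .
\]
A field is \emph{tangent} if its normal component vanishes on the wall. The only symmetric rigid motions are multiples of $e_3$, and these are not tangent. Hence the inequalities of Korn and Hardy give
\begin{equation}\label{korn}
\||\vp|_*\|_2\le C\|D\vp\|_2,\qquad\vp\in V .
\end{equation}
In this section $\mu$ is a given symmetric function of $x$, close to $1$, and we study the problem
\begin{equation}\label{stokes}
u\in V,\qquad\fa(u,\vp)=\int f\cdot\vp\,dx\quad\text{for all }\vp\in V,
\end{equation}
with symmetric $f$. By averaging over $G$, the identity then holds for all solenoidal tangent $\vp\in H^1$.

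Away from the vertex we use the classical local estimates for the Stokes system with slip at a smooth wall. See \cite{SS,ADN,AACG} for constant viscosity. Variable viscosity is handled by perturbation and freezing of coefficients, as in \cite{GM,CK}.

\begin{lemma}\label{local}
Let $O'\Subset O$ be relatively open subsets of $\overline\Omega\setminus\{0\}$. Let $w\in H^1(O)$ be solenoidal and tangent, and let $\fa(w,\vp)=\int(f\cdot\vp+F:\nabla\vp)\,dx$ for all solenoidal tangent $\vp$ supported in $O$. If $\|\mu-1\|_{L^\infty(O)}$ is small enough, then
\[
\|w\|_{W^{1,4}(O')}\le C\big(\|w\|_{H^1(O)}+\|f\|_{L^2(O)}+\|F\|_{L^4(O)}\big).
\]
If $F=0$, then also
\begin{align*}
\|w\|_{H^2(O')}&\le C(\|\nabla\mu\|_{L^\infty(O)})\big(\|w\|_{H^1(O)}+\|f\|_{L^2(O)}\big),\\
\|w\|_{W^{1,\infty}(O')}&\le C(\gamma,\|\mu\|_{C^\gamma(O)})\big(\|w\|_{H^1(O)}+\|f\|_{L^4(O)}\big),
\end{align*}
and all derivatives of $w$ obey the corresponding bounds if $\mu$ and $f$ are smooth.
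\end{lemma}

\subsection{Homogeneous Flows in the Cone}

For $h=\delta H+c$, let $\cS=\{z>h(\theta)\}$ be the section of the cone by the unit sphere. We identify it with the upper hemisphere by the map
\[
\Phi(z,\theta)=(z+\psi(z)h(\theta),\theta),
\]
where $\psi$ is smooth, equals $1$ near $0$ and vanishes for $z\ge1/2$. The symbol $O(\delta^k)$ refers to every $C^l$ norm. We denote by $\nabla_S,\dv_S,\Delta_S$ the operators on the sphere, and by $J$ the rotation $\omega\times{}$. On $\partial\cS$ we put $\tau=Jn$ and define the curvature $k_g$ by $\nabla_\tau n=k_g\tau$. With $s=\big(\frac{1-z}{1+z}\big)^{1/2}$, direct differentiation gives
\begin{equation}\label{legendre}
\Delta_S\big(s^Np(z)e^{iN\theta}\big)=s^N\big((1-z^2)p''-2(z+N)p'\big)e^{iN\theta}.
\end{equation}

\begin{lemma}\label{eigen}
For small $\delta$ there is $c=c(\delta)=O(\delta^2)$ such that the problem
\[
\Delta_SY+6Y=0\ \text{ in }\cS,\qquad\partial_nY=0\ \text{ on }\partial\cS
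\]
has a symmetric solution $Y=Y_0+\delta Y_1+O(\delta^2)$, where $Y_0=(3z^2-1)/2$ and
\[
Y_1|_{z=0}=y(\theta):=-2\cos3\theta-\cos6\theta .
\]
\end{lemma}

\begin{proof}
Among symmetric functions on the hemisphere, $6$ is a simple Neumann eigenvalue, with eigenfunction $Y_0$. So the eigenvalue $\Lambda$ and the eigenfunction, normalized by $Y(e_3)=1$, depend smoothly on $(\delta,c)$. The boundary condition reads $(1-z^2)^2Y_z=h'Y_\theta$ on $z=h$. The first variation in a direction $\dot h$ therefore satisfies
\[
(\Delta_S+6)\dot Y=-\dot\Lambda Y_0,\qquad \dot Y_z=-3\dot h\ \text{ on }z=0 .
\]
Green's formula gives $\dot\Lambda\int Y_0^2=\frac32\int_0^{2\pi}\dot h\,d\theta$. Hence $\partial_\delta\Lambda=0\ne\partial_c\Lambda$ at $(0,0)$, and the implicit function theorem gives $c(\delta)$. By \eqref{legendre}, the solution for $\dot h=H$ is
\[
Y_1=-\tfrac14s^3(3z^2+9z+8)\cos3\theta-\tfrac1{35}s^6(3z^2+18z+35)\cos6\theta .\qedhere
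\]
\end{proof}

Write a vector field as $v_r\omega+v_S$, with $v_S$ tangent to the spheres. The slip conditions on $\partial\K$ then read
\begin{equation}\label{slip}
v_S\cdot n=0,\qquad\partial_nv_r=0,\qquad\nabla_nv_S\cdot\tau+\nabla_\tau v_S\cdot n=0 .
\end{equation}
Given a smooth symmetric $\phi$ on $\overline\cS$ with $\partial_n\phi=0$, we solve
\begin{equation}\label{chi}
\begin{gathered}
\Delta_S(\Delta_S+2)\chi=0\ \text{ in }\cS,\\
\chi=0,\quad\nabla_S^2\chi(n,n)-\nabla_S^2\chi(\tau,\tau)=2k_g\partial_\tau\phi\ \text{ on }\partial\cS,
\end{gathered}
\end{equation}
among functions which are odd and $2\pi/3$-periodic in $\theta$. On the hemisphere this amounts to two successive Dirichlet problems, for $\Delta_S$ and for $\Delta_S+2$. The kernel of the second is spanned by $z$, which is not odd in $\theta$. So the problem is an isomorphism in H\"older spaces, and it remains one for small $\delta$. Since $\nabla_S^2\phi(n,\tau)=-k_g\partial_\tau\phi$, the symmetric field
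\[
W[\phi]=\nabla_S\phi+J\nabla_S\chi
\]
satisfies the first and third conditions in \eqref{slip}. Also $\dv_SW[\phi]=\Delta_S\phi$.

From now on $\chi$ denotes the solution for $\phi=Y$, and $W=W[Y]$. Define
\begin{equation}\label{U}
U=\nabla(r^2Y)+x\times\nabla(r\chi)=r(2Y\omega+W),\qquad U^*=r^{-2}Y\omega .
\end{equation}

\begin{lemma}\label{flows}
The fields $U$ and $U^*$ solve the homogeneous Stokes system in $\K$ with viscosity $1$ and the slip condition. The pressure of $U$ is bounded, and that of $U^*$ is $2r^{-3}Y$. Moreover
\begin{equation}\label{product}
2DU:DU^*=2r^{-3}\dv_S(Y\nabla_SY).
\end{equation}
\end{lemma}

\begin{proof}
The functions $r^2Y$ and $r^{-3}Y$ are harmonic. Hence both fields are solenoidal, and $\Delta U^*=\Delta(r^{-3}Yx)=2\nabla(r^{-3}Y)$. Next, $\Delta U=r^{-1}J\nabla_S(\Delta_S+2)\chi$. This is the gradient of a harmonic conjugate of $(\Delta_S+2)\chi$, which is a function of $\omega$ alone. The conditions \eqref{slip} hold by construction. Finally, $DU\,\omega=2Y\omega+\nabla_SY$ and $r^3\nabla U^*=Y(I-3\omega\otimes\omega)+\omega\otimes\nabla_SY$. Thus $r^3DU:DU^*=|\nabla_SY|^2-6Y^2$.
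\end{proof}

The direction of a particle moving backward along $U$ follows the field $-W$. The next lemma describes this flow and computes the gain.

\begin{lemma}\label{basins}
For small $\delta>0$, the six points $\omega_i\in\partial\cS$ with $\theta=i\pi/3$ are hyperbolic sinks of $-W$ on $\overline\cS$, and $Y(\omega_i)<0$. Let $\cS_1$ and $\cS_2$ be the unions of the basins of the $\omega_i$ with $i$ even and with $i$ odd, respectively. Then $\cS_1\cup\cS_2$ has full measure, and
\[
\Gamma:=\int_{\cS_1}2DU:DU^*\,d\omega<0 .
\]
\end{lemma}

\begin{proof}
On $\partial\cS$ we have $k_g=\delta(H+H'')+O(\delta^2)$ and $\partial_\tau Y=\delta y'+O(\delta^2)$. Here $H+H''=10\cos3\theta+64\cos6\theta$ and $y'=6(\sin3\theta+\sin6\theta)$, so that
\[
(H+H'')y'=-162\sin3\theta+30\sin6\theta+222\sin9\theta+192\sin12\theta .
\]
By \eqref{legendre}, the function $zs^N\sin N\theta$ solves the equation in \eqref{chi}. It vanishes on $z=0$, and its second $z$-derivative there is $-2N\sin N\theta$. Hence $\chi=\delta^2\chi_2+O(\delta^3)$, with
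\[
\chi_2=z\big(54s^3\sin3\theta-5s^6\sin6\theta-\tfrac{74}3s^9\sin9\theta-16s^{12}\sin12\theta\big).
\]

Pull $W$ back by $\Phi$. The resulting field is $O(\delta)$-close to $\nabla_SY_0$, is tangent to the equator, and vanishes at the pole by symmetry. So the flow of $-W$ has the form
\[
z'=-3z(1-z^2)(1+O(\delta)),\qquad\theta'=-\delta\big(d_\delta(\theta)+O(z)\big).
\]
Here $d_\delta\to y'$ in $C^1$, and the term $O(z)$ is uniform in $\delta$ on each set $z\le z_0<1$. Every orbit other than the pole approaches the equator exponentially, so the term $O(z)$ is integrable in time.

The zeros of $y'=6\sin3\theta\,(1+2\cos3\theta)$ are simple. The minima of $y$ are at $\theta\in\frac\pi3\mathbb Z$, and its maxima are at $\theta\in\pm\frac{2\pi}9+\frac{2\pi}3\mathbb Z$. Hence $-W$ has six sinks on the equator, at $\theta\in\frac\pi3\mathbb Z$ by symmetry, and six hyperbolic saddles between them. At the sinks $Y=-\frac12+O(\delta)$. Since the equation for $\theta$ is a scalar equation with a decaying perturbation, every orbit other than the pole converges to one of these twelve points. The orbits which converge to saddles lie on curves, so $\cS_1\cup\cS_2$ has full measure. For a fixed initial point, the term $O(z)$ contributes $O(\delta)$ to $\theta$ in total. Therefore, as $\delta\to0$, the indicator of $\cS_1$ converges almost everywhere to that of $\{|\theta-2\pi i/3|<2\pi/9\text{ for some }i\}$.

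Since $\cS_1$ is invariant under the flow of $W$, we have $\int_{\cS_1}\dv_S(YW)\,d\omega=0$. By \eqref{product},
\[
\Gamma=-2\int_{\cS_1}\nabla_SY\cdot J\nabla_S\chi\,d\omega .
\]
Now $\nabla_SY_0\cdot J\nabla_S\chi_2=3z\,\partial_\theta\chi_2$ and $d\omega=dz\,d\theta$. It follows that
\begin{align*}
\lim_{\delta\to0}\frac\Gamma{\delta^2}&=-36\int_0^1z\,\chi_2\big(z,\tfrac{2\pi}9\big)\,dz\\
&=-18\sqrt3\int_0^1z^2\big(54s^3+5s^6-16s^{12}\big)\,dz .
\end{align*}
This is negative, because $0<s<1$.
\end{proof}

\subsection{The Stokes System with Variable Viscosity}

Let $r_0>0$ be such that $\Omega$ and $\K$ coincide in $\{r<2r_0\}$. With $\vartheta\in(0,1/4)$ to be fixed below, put
\[
r_j=\vartheta^jr_0,\qquad\K_j=\K\cap\{r<r_j\},\qquad A_j=\overline\K\cap\{r_{j+2}<r\le r_{j+1}\}.
\]
Let $\|\cdot\|_{(j)}$ be the $L^2(\K_j)$ norm with respect to normalized Lebesgue measure.

We first define the coefficient of $U$ in $u$ at the scale $r_j$. For a function $\xi(r)$, the field
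\[
\Psi[\xi]=\xi U^*+\frac{\xi'}{6r}\nabla_SY
\]
is solenoidal and tangent. Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. Put $\zeta_j=\zeta(r/r_j)$ and $\xi_j=\zeta_{j+1}-\zeta_j$. Let $T^*_0=2DU^*-2r^{-3}YI$ be the stress of $U^*$, and set
\[
b_j(u)=\int_{\K_j}\big(2Du:D\Psi[\zeta_j]-T_0^*:\nabla(\zeta_ju)\big)\,dx .
\]
For solenoidal $u$ the integrand vanishes outside $r_j/2\le r\le r_j$, so the integral may be taken over $\K_0$. By scaling, $b=b_j(U)$ is independent of $j$ and $r_0$. For $\delta=0$, an integration by parts gives
\[
b=\int_\cS\big(2DU\omega\cdot U^*-T_0^*\omega\cdot U\big)\,d\omega=\int_\cS\big(16Y_0^2-|\nabla_SY_0|^2\big)=10\int_\cS Y_0^2 .
\]
By continuity, $b$ is bounded below by a positive constant for small $\delta$. For a solution of \eqref{stokes} we define
\begin{gather*}
a_j=b_j(u)/b,\qquad e_j=\inf_{a\in\R}\|D(u-aU)\|_{(j)},\qquad\phi_j=r_j\|f\|_{(j)},\\
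\epsilon_j=\|\mu-1\|_{L^\infty(\K_j)},\qquad\lambda_j=-\frac2b\int(\mu-1)DU:D\Psi[\xi_j]\,dx .
\end{gather*}
Then $|\lambda_j|\le C\epsilon_j$. If $\mu=1+\tilde\mu(\omega)$ on the support of $\xi_j$, then
\begin{equation}\label{lambda}
\lambda_j=-\frac{\log(1/\vartheta)}b\int_\cS2\tilde\mu\,DU:DU^*\,d\omega .
\end{equation}
Indeed, $\int\xi_j\,dr/r=\log(1/\vartheta)$, while the terms with derivatives of $\xi_j$ carry the factors $\int\xi_j'\,dr=0$ and $\int r\xi_j''\,dr=0$.

\begin{lemma}\label{step}
There is $\vartheta$ such that the following holds for small $\delta$, with constants independent of $r_0$ and $j$. If $u$ solves \eqref{stokes} and $\epsilon_j$ is small enough, then
\begin{gather}
e_{j+1}\le\tfrac14e_j+C(\epsilon_j|a_j|+\phi_j),\label{rec1}\\
|a_{j+1}-(1+\lambda_j)a_j|\le C(\epsilon_je_j+\phi_j),\label{rec2}\\
\sup_{A_j}\frac{|u-a_jU|}r+r_j^{-3/4}\|\nabla(u-a_jU)\|_{L^4(A_j)}\le C(e_j+\epsilon_j|a_j|+\phi_j).\label{rec3}
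\end{gather}
\end{lemma}

\begin{proof}
By scaling we take $j=0$ and $r_0=1$. Extend $\Phi$ by homogeneity of degree one. The Piola transform $\tilde w=\det(\nabla\Phi)(\nabla\Phi)^{-1}w\circ\Phi$ takes symmetric solenoidal tangent fields on $\K_0$ bijectively to such fields on the unit half ball, and
\[
|\nabla\tilde w-(\nabla w)\circ\Phi|\le C\delta\,|w|_*\circ\Phi .
\]
So \eqref{korn}, which holds on the half ball, holds on $\K_0$ uniformly in small $\delta$. Since the functional $a_0$ is bounded and takes the value $1$ at $U$, the field $w=u-a_0U$ satisfies
\begin{equation}\label{excess}
\||w|_*\|_{(0)}\le Ce_0 .
\end{equation}

For $\vp\in V$ supported in $\overline{\K_0}$, Lemma \ref{flows} gives
\[
2\int Dw:D\vp=\int f\cdot\vp-2\int(\mu-1)Du:D\vp .
\]
Thus $\tilde w$ solves the constant-viscosity problem on the half ball, with a right side whose dual norm is at most $CE$, where $E=(\delta+\epsilon_0')e_0+\epsilon_0'|a_0|+\phi_0$ and $\epsilon_0'=\|\mu-1\|_{L^\infty(\K_0)}$. By the Lax-Milgram theorem, $\tilde w=w_0+w_1$, where $\|w_1\|_{H^1}\le CE$ and $w_0$ is a symmetric solution of the homogeneous problem.

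Reflection across $x_3=0$ extends $w_0$ to a Stokes flow in the unit ball, which is smooth. By symmetry, $w_0(0)=0$ and $\nabla w_0(0)=a\,{\rm diag}(-1,-1,2)$, with $|a|\le C(e_0+E)$. Also $|\nabla^2w_0|\le C(e_0+E)$ for $r\le1/2$. Since $\tilde U$ differs from $(-x_1,-x_2,2x_3)$ by $O(\delta)$ in the Lipschitz norm,
\[
e_1\le\|D(w-aU)\|_{(1)}\le C(\vartheta+\delta)(e_0+E)+C\vartheta^{-3/2}E,
\]
with $C$ independent of $\vartheta$ and $\delta$. Choosing first $\vartheta$, then $\delta$ and the bound on the oscillation of $\mu$, we obtain \eqref{rec1}.

The field $\xi_ju$ is tangent and supported away from the vertex, so $\int T_0^*:\nabla(\xi_ju)=0$. Testing \eqref{stokes} with $\Psi[\xi_j]$ therefore gives
\begin{equation}\label{recip}
b(a_{j+1}-a_j)=\int f\cdot\Psi[\xi_j]-2\int(\mu-1)Du:D\Psi[\xi_j].
\end{equation}
With \eqref{excess}, this proves \eqref{rec2}. Finally, \eqref{rec3} follows from Lemma \ref{local} applied to $w$, with $F=-2a_0(\mu-1)DU$, and from $W^{1,4}\subset L^\infty$.
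\end{proof}

The numbers $\vartheta$ and $\delta$ are now fixed.

\begin{lemma}\label{global}
There is $\epsilon_0>0$ such that, if $\|\mu-1\|_\infty\le\epsilon_0$, the solution of \eqref{stokes} satisfies
\begin{align}
\||u|_*\|_4+\|u\|_\infty&\le C\|f\|_2,\label{W14}\\
\|u\|_{H^2}&\le C(\|r\nabla\mu\|_\infty)\|f\|_4,\label{H2}\\
\||u|_*\|_\infty&\le C(\gamma,\|\mu\|_{C^\gamma})\|f\|_4.\label{Lip}
\end{align}
Moreover $V\cap H^2$ is dense in $V$.
\end{lemma}

\begin{proof}
Away from the vertex use Lemma \ref{local}. Near the vertex put $E_j=|a_j|+e_j$. Then $E_0\le C\|f\|_2$ and
\[
E_{j+1}\le(1+C\epsilon_j)E_j+C\phi_j .
\]
Take the oscillation of $\mu$ so small that $1+C\epsilon_j\le\vartheta^{-1/8}$. Since $\phi_j\le Cr_j^{-1/2}\|f\|_2$, we get $E_j\le Cr_j^{-1/2}\|f\|_2$. Now \eqref{W14} follows by summing \eqref{rec3}.

Since also $\phi_j\le Cr_j^{1/4}\|f\|_4$, we get $E_j\le Cr_j^{-1/8}\|f\|_4$. Lemma \ref{local} on the rescaled shells gives $\|\nabla^2u\|_{L^2(A_j)}\le Cr_j^{1/2}(E_j+\phi_j)$, which proves \eqref{H2}.

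If $\mu\in C^\gamma$, divide the equation by the value of $\mu$ at the vertex. Then $\epsilon_j\le Cr_j^\gamma$ is summable, so $E_j\le C\|f\|_4$. Lemma \ref{local} on the rescaled shells gives \eqref{Lip}.

Finally, the solutions for $\mu=1$ and $f\in L^4$ lie in $H^2$. An element of $V$ which is $\fa$-orthogonal to all of them is zero.
\end{proof}

For the next lemma no regularity of $\mu$ is needed. Put $\Pi_j=\exp(\sum_{i<j}\lambda_i)$.

\begin{lemma}\label{gain}
For every $\eta>0$ there are $r_0>0$, $\nu>0$ and a smooth $g_0\in V$, vanishing near the vertex, with the following property. Let $\|\mu-1\|_\infty\le\epsilon\le\nu$, and let $u$ solve \eqref{stokes}.

(1) If $\|f-g_0\|_4\le\nu$, then for all $j\ge0$
\[
e^{-1-\eta\epsilon j}\,\Pi_j\le a_j\le e^{1+\eta\epsilon j}\,\Pi_j,\qquad|u-a_jU|\le\eta a_jr\ \text{ on }A_j .
\]

(2) For every $f\in L^4$ we have $|u|\le C\nu^{-1}e^{\eta\epsilon j}\,\Pi_j\|f\|_4\,r$ on $A_j$.
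\end{lemma}

\begin{proof}
Start with any admissible $r_0$, and take $\mu=1$ and $f=\Psi[\xi_k]$ with $k\ge1$. Summing \eqref{recip}, we find for $j\ge k+2$
\[
b(a_j-a_0)=\int f\cdot U^*=\int\xi_kY^2r^{-4}\,dx\ge c/r_k .
\]
On the other hand, $|a_0|\le C\|f\|_{6/5}\le Cr_k^{1/2}$. Fix $k$ large. Then $a_j$ equals a positive constant $\bar a$ for $j\ge k+2$, and $e_j\to0$ by \eqref{rec1}. Put $g_0=f/\bar a$.

Let $\nu'>0$ be small. Replacing $r_0$ by $r_j$ with $j$ large, we arrange that $g_0=0$ in $\K_0$, and that $a_0=1$ and $e_0\le\nu'/2$ for $\mu=1$, $f=g_0$. The solution depends continuously in $V$ on $(\mu,f)\in L^\infty\times L^4$. So there is $\nu\le\nu'$ such that, in case (1),
\[
|a_0-1|+e_0\le\nu',\qquad\phi_j\le\nu'\vartheta^{j/4}.
\]

We claim that $a_j\ge\frac12\vartheta^{j/8}$ and $e_j\le C_1\nu'a_j$, for a fixed large $C_1$ and small $\nu'$. If this holds for $j$, then $\phi_j\le2\nu'\vartheta^{j/8}a_j$, and \eqref{rec2} gives
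\begin{equation}\label{ratio}
|a_{j+1}/a_j-1-\lambda_j|\le C\nu'\big(C_1\epsilon+\vartheta^{j/8}\big).
\end{equation}
In particular $a_{j+1}\ge\max\{\frac12,\vartheta^{1/8}\}a_j$. By \eqref{rec1}, $e_{j+1}\le(\frac14C_1+3C)\nu'a_j\le C_1\nu'a_{j+1}$ if $C_1\ge12C$. This proves the claim.

Take logarithms in \eqref{ratio}, use $\lambda_j^2\le C\nu'\epsilon$, and sum. Together with \eqref{rec3}, this gives (1) when $\nu'$ is small in terms of $\eta$. For (2), apply (1) to $g_0$ and to $g_0+\nu f/\|f\|_4$, and subtract.
\end{proof}

The material derivative of an element of $V$ is neither solenoidal nor tangent. The last lemma provides a correction.

\begin{lemma}\label{corr}
There is a bilinear map $B$ with $B(u,\vp)=B(\vp,u)$ such that, for $u,\vp\in V$ with $|u|_*\in L^4$ and for $1<p<\infty$,
\[
\|B(u,\vp)\|_p\le C\||u|_*|\vp|\|_p,\qquad\|B(u,\vp)\|_{W^{1,p}}\le C\||u|_*|\vp|_*\|_p .
\]
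Moreover $u\cdot\nabla\vp-B(u,\vp)\in V$ whenever both terms belong to $H^1$.
\end{lemma}

\begin{proof}
Let $\mathbf n$ be a smooth symmetric extension of $n$ to $\overline\Omega\setminus\{0\}$ which is homogeneous of degree zero near the vertex. Put $R=-(u\cdot D\mathbf n\,\vp)\mathbf n$. Then $|R|\le C|u|_*|\vp|$ and $|\nabla R|\le C|u|_*|\vp|_*$. For $H^2$ fields, $u\cdot\nabla\vp$ and $\vp\cdot\nabla u$ both have normal trace $R\cdot n$ and divergence ${\rm tr}(\nabla u\nabla\vp)$. Hence $q={\rm tr}(\nabla u\nabla\vp)-\dv R$ satisfies
\[
\int q\,\psi=-\int(\vp\cdot\nabla u-R)\cdot\nabla\psi\qquad\text{for all }\psi\in C^\infty(\overline\Omega).
\]
By density this extends to $u,\vp\in V$.

On a bounded Lipschitz domain, Bogovskii's operator $\mathcal B$ is a right inverse of the divergence on functions of mean zero. It is bounded from $L^p$ to $W^{1,p}_0$ and from $(W^{1,p'})^*$ to $L^p$; see \cite{GHH}. We average it over $G$ and set $B(u,\vp)=R+\mathcal Bq$.
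\end{proof}

\section{Proofs of Theorems \ref{thmWP} and \ref{main}}

Subsection 3.1 gives estimates of the acceleration which do not depend on the regularity of the density. In Subsection 3.2 we use them to prove Theorem \ref{thmWP}. In Subsection 3.3 we combine them with Lemma \ref{gain} to prove Theorem \ref{main}.

\subsection{A Priori Estimates}

Let $(\rho,u)$ be a symmetric strong solution on $[0,T]$, with data satisfying \eqref{data} and \eqref{comp}, and with $\epsilon_0$ from Lemma \ref{global}. The constants below are independent of $T$ and $\nabla\rho_0$. The form $\fa$ now has the viscosity $\mu(\rho(t))$. The range of $\rho$ is conserved, and $u(t)$ solves \eqref{stokes} with $f=-\rho\dot u$, where $\dot u=u_t+u\cdot\nabla u$. Put
\[
Z=\|\dot u\|_2,\qquad B_0=B(u,u),\qquad v=\dot u-B_0\in L^2(0,T;V).
\]
By \eqref{W14} and Lemma \ref{corr},
\begin{equation}\label{Z}
\||u|_*\|_4+\|u\|_\infty\le CZ,\qquad\|B_0\|_{H^1}\le CZ^2,\qquad\|u_t\|_2\le Z+CZ^2 .
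\end{equation}

\begin{lemma}\label{veq}
We have $v,\dot u\in C([0,T];L^2)$. For all $\vp\in V$,
\begin{gather}
\frac d{dt}\int\rho v\cdot\vp-\int\rho v\cdot(u\cdot\nabla\vp)+\fa(v,\vp)=\langle F,\vp\rangle,\label{v1}\\
\int\rho_0v(0)\cdot\vp=-\int\big(g+\rho_0B(u_0,u_0)\big)\cdot\vp,\label{v0}
\end{gather}
where $\|F\|_{V'}\le C(Z^2+Z^3)$. Moreover
\begin{equation}\label{v2}
\frac12\frac d{dt}\int\rho|v|^2+\fa(v,v)=\langle F,v\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $\vp\in V\cap H^2$. Since $\mu(\rho)$ is transported, an integration by parts gives
\[
\frac d{dt}\fa(u,\vp)=\fa(\dot u,\vp)+\fa(u,u\cdot\nabla\vp)-I,\qquad|I|\le C\int|\nabla u|^2|\nabla\vp| .
\]
The field $u\cdot\nabla\vp-B(u,\vp)$ is an admissible test field, so
\[
\fa(u,u\cdot\nabla\vp)=\fa(u,B(u,\vp))-\int\rho\dot u\cdot\big(u\cdot\nabla\vp-B(u,\vp)\big).
\]
Now differentiate $\int\rho\dot u\cdot\vp=-\fa(u,\vp)$ and substitute $\dot u=v+B_0$. We obtain \eqref{v1} with
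\begin{align*}
\langle F,\vp\rangle={}&I-\fa(u,B(u,\vp))-\int\rho\dot u\cdot B(u,\vp)\\
&-\fa(B_0,\vp)-\int\rho(\partial_tB_0+u\cdot\nabla B_0)\cdot\vp .
\end{align*}
Here $\partial_tB_0=2B(u,u_t)$. Lemma \ref{corr} gives
\[
\|B(u,\vp)\|_{W^{1,4/3}}+\|B(u,\vp)\|_2\le CZ\|\vp\|_{H^1},\qquad\|\partial_tB_0\|_{4/3}\le CZ\|u_t\|_2 .
\]
With \eqref{Z}, this bounds $F$, and \eqref{v1} extends to $\vp\in V$ by density.

Thus $v\in L^2(0,T;V)$ and $(\rho v)_t\in L^2(0,T;V')$, where $\rho$ is Lipschitz and bounded below. Mollification in time gives $v\in C([0,T];L^2)$ and
\[
\frac12\frac d{dt}\int\rho|v|^2=\langle(\rho v)_t,v\rangle-\frac12\int\rho_t|v|^2 .
\]
Since $\frac12\int\rho_t|v|^2=\int\rho v\cdot(u\cdot\nabla v)$, this is \eqref{v2}. As $\partial_tB_0\in L^2(0,T;L^2)$, the field $\dot u$ is also continuous in $L^2$. Letting $t\to0$ in the momentum equation gives \eqref{v0}.
\end{proof}

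\begin{lemma}\label{uniform}
There is $\beta_0>0$ such that, if $\|g\|_2\le\beta_0$, then
\[
Z(t)\le Ce^{-ct}\|g\|_2,\qquad\int_0^T\|\dot u\|_4\,dt\le C\|g\|_2 .
\]
\end{lemma}

\begin{proof}
By \eqref{W14}, $\|B(u_0,u_0)\|_{H^1}\le C\|g\|_2^2$. So \eqref{v0} gives $\|v(0)\|_2+Z(0)\le C\|g\|_2$. As long as $Z$ is below a fixed small constant, \eqref{Z} gives $Z\le2\|v\|_2$. Then \eqref{v2} and \eqref{korn} give
\[
\frac d{dt}\int\rho|v|^2+c\|v\|_{H^1}^2\le0 .
\]
Since $Z$ is continuous, this regime persists up to time $T$ if $\beta_0$ is small. After decreasing $c$, we obtain the first bound and $\int_0^Te^{ct}\|\dot u\|_{H^1}^2dt\le C\|g\|_2^2$. The latter implies the second bound.
\end{proof}

We have no bound for $\|\dot u\|_4$ which is uniform in time. The next lemma replaces it, by selecting a time near which the acceleration is almost constant.

\begin{lemma}\label{goodtime}
Fix a smooth $g_0\in V$. Let $\beta>0$ be small, let $T=\beta$, and assume $\|g-\beta\rho_0g_0\|_2\le\beta^2$. Then there are $t_1\in[\beta/2,\beta]$ and a decomposition $-\rho\dot u=\beta f_1+f_2$ into symmetric fields such that
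\begin{gather*}
\|f_1(t)-g_0\|_4\le C\big(\|\rho_0-1\|_\infty+\beta^{1/8}\big)\quad\text{for }0\le t\le t_1,\\
\int_{t_1-\tau}^{t_1}\|f_2\|_4\,dt\le C\beta\tau^{11/10}\quad\text{for }0<\tau\le t_1 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $w=v+\beta g_0$. By \eqref{v0}, $\|w(0)\|_2\le C\beta^2$. By Lemma \ref{uniform}, $w$ satisfies \eqref{v1} and \eqref{v2} with a right side bounded by $C\beta$ in $V'$. Hence, with $\Xi=\beta+\|w\|_{H^1}$,
\[
\sup_{[0,T]}\|w\|_2^2+\int_0^T\Xi^2dt\le C\beta^2T,\qquad\|(\rho w)_t\|_{V'}\le C\,\Xi .
\]
For $0<h<t\le T$, let $\vp=w(t)-w(t-h)$. Using the equations for $\rho w$ and for $\rho$, we get
\begin{align*}
\int\rho(t)|\vp|^2&=\int\big((\rho w)(t)-(\rho w)(t-h)\big)\cdot\vp-\int\big(\rho(t)-\rho(t-h)\big)w(t-h)\cdot\vp\\
&\le C\Big(\int_{t-h}^t\Xi\,dt'+h\,\Xi(t-h)\Big)\big(\Xi(t)+\Xi(t-h)\big).
\end{align*}
So $\int_h^T\|\vp\|_2^2dt\le Ch\beta^2T$. The inequality $\|\cdot\|_4\le C\|\cdot\|_2^{1/4}\|\cdot\|_{H^1}^{3/4}$ now yields
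\[
\frac1T\int_0^T\|w\|_4\,dt\le C\beta T^{1/8},\qquad\frac1T\int_h^T\|w(t)-w(t-h)\|_4\,dt\le C\beta h^{1/8}.
\]
As $\frac18>\frac1{10}$, the function
\[
T^{-1/8}\|w(t)\|_4+\int_0^th^{-11/10}\|w(t)-w(t-h)\|_4\,dh
\]
has mean at most $C\beta$ over $[T/2,T]$. Choose $t_1$ in this interval at which its value is at most $C\beta$. Put
\[
f_1=\rho g_0-\beta^{-1}\rho\big(w(t_1)+B_0\big),\qquad f_2=-\rho\big(w-w(t_1)\big).
\]
Since $\|B_0\|_4\le C\beta^2$, both bounds follow.
\end{proof}

\subsection{Proof of Theorem \ref{thmWP}}

For local existence we follow the scheme of \cite{CK}. In this part, $C$ may depend on bounds for $\|g\|_2$ and $\|\nabla\rho_0\|_\infty$. Let $\mathcal X$ be the set of $\bar u\in H^1(0,T;V)$ with $\bar u(0)=u_0$ and
\[
\|\bar u_t\|_{L^\infty L^2}+\|\bar u_t\|_{L^2H^1}+\|\bar u\|_{L^\infty W^{1,4}}+\|\bar u\|_{L^2W^{1,\infty}}\le R_0 .
\]
If $T$ is small in terms of $R_0$, then $\int_0^T\|\nabla\bar u\|_\infty dt\le1$ and, by interpolation, $\|\bar u-u_0\|_{L^\infty\cap H^1}\le1$. So the density $\rho$ transported by $\bar u$ is Lipschitz in $(x,t)$, with a constant independent of $R_0$. Solve
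\[
\int\rho u_t\cdot\vp+\fa(u,\vp)=-\int\rho(\bar u\cdot\nabla\bar u)\cdot\vp\quad(\vp\in V),\qquad u(0)=u_0,
\]
by Galerkin's method, with $u_0$ in the span of the first basis vector. Then \eqref{comp} gives $\|u_t(0)\|_2\le C$. The time derivative of the right side is bounded in $V'$ by $C(R_0)$, after an integration by parts in the term containing $\nabla\bar u_t$. Differentiating in time, we get
\[
\frac d{dt}\int\rho|u_t|^2+c\|u_t\|_{H^1}^2\le C\big(\|u_t\|_2^2+\|u\|_{H^1}^2\big)+C(R_0).
\]
For small $T$, this bounds $u_t$ in $L^\infty L^2\cap L^2H^1$ independently of $R_0$. Lemma \ref{global} then gives
\[
\|u\|_{W^{1,4}}\le C,\qquad\|u\|_{H^2\cap W^{1,\infty}}\le C(\|u_t\|_4+R_0).
\]
So $\bar u\mapsto u$ maps $\mathcal X$ to itself, for $R_0$ large and then $T$ small. The same estimates, with $\rho=\rho_0$ and zero right side, show that $\mathcal X$ is not empty.

For two inputs $\bar u_1,\bar u_2$, the transport equation gives $\|\rho_1-\rho_2\|_6\le C\int_0^t\|\bar u_1-\bar u_2\|_{H^1}dt'$. The energy estimate for $w=u_1-u_2$ gives
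\[
\frac d{dt}\int\rho_1|w|^2+c\|w\|_{H^1}^2\le C(R_0)\big(\|w\|_2^2+\|\rho_1-\rho_2\|_6^2+\|\bar u_1-\bar u_2\|_2^2\big).
\]
Hence, for small $T$, the map is a contraction in $L^\infty L^2\cap L^2H^1$, in which $\mathcal X$ is closed. Its fixed point is a strong solution. The last two inequalities do not require symmetry, and they also prove uniqueness.

Assertion (1) follows from Lemma \ref{uniform} and \eqref{Z}. At each time $t<T^*$, condition \eqref{comp} holds with $g=-\rho\dot u(t)$, which stays bounded in $L^2$. So if $T^*<\infty$, then $\|\nabla\rho\|_\infty$ is unbounded, and hence $\int_0^{T^*}\|\nabla u\|_\infty dt=\infty$. By \eqref{Lip} and Lemma \ref{uniform},
\begin{equation}\label{L1Lip}
\int_0^T\|\nabla u\|_\infty\,dt\le C\Big(\gamma,\sup_{[0,T]}\|\mu(\rho)\|_{C^\gamma}\Big)\|g\|_2 .
\end{equation}
This proves (2). For (3), use $\|\nabla\mu(\rho(t))\|_q\le M\exp\int_0^t\|\nabla u\|_\infty dt'$. As long as the left side is at most $2M$, Morrey's inequality and \eqref{L1Lip} bound the integral by $C(q,M)\|g\|_2$. This is less than $\log2$ if $\beta_1$ is small. So the bound persists, and $T^*=\infty$ by (2). \qed

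\subsection{Proof of Theorem \ref{main}}

\emph{Step 1. Choice of constants.} Let $c_*=-b^{-1}\Gamma\log(1/\vartheta)$, which is positive by Lemma \ref{basins}. For $\epsilon>0$ put
\[
\alpha=c_*\epsilon,\qquad\mu_*(\omega)=1+\epsilon\,\mathbf 1_{\cS_1}(\omega).
\]
By \eqref{lambda}, $\lambda_j=\alpha$ when $\mu=\mu_*$. For $j\ge1$ the support of $\xi_j$ lies in $A_{j-1}\cup A_j$, and $\cS_1\cup\cS_2$ has full measure. So we can fix $\eta_1\in(0,\frac14)$ and a symmetric compact set $Q\subset\cS_1\cup\cS_2$, containing the sinks in its relative interior, with the following property. If $\|\mu-1\|_\infty\le2\epsilon$, and $|\mu-\mu_*|\le\eta_1\epsilon$ at all points of $A_{j-1}\cup A_j$ with $\omega\in Q$, then
\begin{equation}\label{near}
|\lambda_j-\alpha|\le\alpha/200 .
\end{equation}

Along a solution of $X'=-U(X)$ we have $\omega'=-W(\omega)$ and $(\log|X|)'=-2Y(\omega)$. Directions in $Q$ converge uniformly to the sinks, where $-2Y>0$. By Gronwall's inequality, there are $L>0$, $\eta_0>0$, an integer $m\ge2$, and a symmetric compact neighbourhood $Q'\subset\cS_1\cup\cS_2$ of $Q$ with the following property.

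\smallskip
(T) \emph{Let $L'\le L$, and let $X:[0,L']\to\overline\K\setminus\{0\}$ be absolutely continuous, with initial direction in $Q$ and
\[
\int_0^{L'}\frac{|X'+U(X)|}{|X|}\,d\sigma\le\eta_0 .
\]
Then the direction of $X$ stays in $Q'$, hence in one of the sets $\cS_i$, and $\vartheta^{m-1}\le|X(\sigma)|/|X(0)|\le\vartheta^{1-m}$. If $L'=L$, then the direction of $X(L)$ is in $Q$, and $|X(L)|\ge|X(0)|/\vartheta$.}
\smallskip

These choices depend only on the cone. Apply Lemma \ref{gain} with $\eta=\min\{c_*/400,\ \eta_0/(2L)\}$. This fixes $r_0$, $\nu$ and $g_0$. We shall then take, in this order, $\epsilon$ small, a constant $\Theta$ large, and $\beta$ small. The constants $C$ below do not depend on $\Theta$, $\beta$ or the shell index.

Let $k_*\ge1$ be the least integer with $\Theta\beta^{-1}e^{-0.99\alpha(k_*-1)}<\beta/2$, and put
\[
\mathcal E=\{x:\ \omega\in Q',\ r_{k_*+m+2}\le r\le r_0\}.
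\]
Since $\mu'(1)\ne0$, there is $\rho_1$ with $\mu(\rho_1)=1+\epsilon$ and $|\rho_1-1|\le C_0\epsilon$, and $\mu$ is monotone between $1$ and $\rho_1$. We shall prove that $T^*\le\beta$ for all data satisfying \eqref{data}, \eqref{comp} and
\begin{equation}\label{hyp}
\begin{gathered}
|\rho_0-1|\le2C_0\epsilon,\qquad|\mu(\rho_0)-1|\le2\epsilon,\\
|\mu(\rho_0)-\mu_*|\le\eta_1\epsilon\ \text{ on }\mathcal E,\qquad\|g-\beta\rho_0g_0\|_2\le\beta^2 .
\end{gathered}
\end{equation}

\emph{Step 2. The pattern reaches every scale.} Suppose that $T^*>\beta$. Take $t_1,f_1,f_2$ from Lemma \ref{goodtime}. For small $\epsilon$ and $\beta$ we have $2\epsilon\le\nu$ and $\|f_1-g_0\|_4\le\nu$. Define the time windows
\[
\tau_k=\min\{t_1,\ \Theta\beta^{-1}e^{-0.99\alpha k}\},\qquad I_k=[t_1-\tau_k,t_1].
\]
We claim that for every $k\ge0$
\begin{equation}\label{Pk}
|\mu(\rho(x,t))-\mu_*(\omega)|\le\eta_1\epsilon\qquad\text{if }x\in A_k,\ \omega\in Q,\ t\in I_k .
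\end{equation}

By \eqref{Z} and Lemma \ref{uniform}, particles move a distance at most $C\beta^2$ during $[0,t_1]$. So if $k\le m$ and $\beta$ is small, the particle at $(x,t)$ started in $\mathcal E$, with direction in the same set $\cS_i$. Then \eqref{Pk} follows from \eqref{hyp}.

Let $k>m$, and assume \eqref{Pk} for all smaller indices. At each time write $u=\beta u_1+u_2$, where $u_i$ solves \eqref{stokes} with viscosity $\mu(\rho(t))$ and force $f_i(t)$. Let $a_j(t)$ be the coefficients of $u_1(t)$. For $t\in I_{k-1}$, the bound \eqref{near} holds for $1\le j\le k-1$, and $|\lambda_j|\le C\epsilon$ for all $j$. Apply Lemma \ref{gain} with $2\epsilon$ in place of $\epsilon$, noting that $2\eta\epsilon\le\alpha/200$. For $|j-k|\le m$ and almost every $t\in I_{k-1}$ we obtain
\begin{gather}
C^{-1}e^{0.99\alpha k}\le a_j(t)\le Ce^{1.01\alpha k},\label{rate}\\
|u-\beta a_jU|\le\big(\eta\beta a_j+Ce^{1.01\alpha k}\|f_2(t)\|_4\big)\,r\qquad\text{on }A_j .\label{close}
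\end{gather}

Fix $(x,t)$ as in \eqref{Pk}, and follow its particle path $X(t')$ backward in time. Let $j(t')$ be the index of the shell containing $X(t')$. We use the clock
\[
\sigma(t')=\int_{t'}^t\beta\,a_{j(t'')}(t'')\,dt'' .
\]
We stop as soon as $\sigma=L$, or $t'=t_1-\tau_{k-1}$, or the path leaves the shells with $|j-k|\le m$. Up to that moment, \eqref{close} and Lemma \ref{goodtime} give
\[
\int\frac{|X_\sigma+U(X)|}{|X|}\,d\sigma\le\eta L+Ce^{1.01\alpha k}\beta\,\tau_{k-1}^{1.1}.
\]
Write $\tau_{k-1}^{1.1}=\tau_{k-1}^{0.07}\tau_{k-1}^{1.03}$. Use $\tau_{k-1}\le\beta$ in the first factor and $\tau_{k-1}\le C\Theta\beta^{-1}e^{-0.99\alpha k}$ in the second. Since $0.99\cdot1.03>1.01$, the right side is at most
\[
\eta_0/2+C\Theta^{1.03}\beta^{0.04}\le\eta_0
\]
for small $\beta$, uniformly in $k$. So (T) applies. In particular the path stays in the shells with $|j-k|\le m-1$, and the third reason for stopping does not occur. Two cases remain.

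Suppose that the path stops at $\sigma=L$. By (T) it is then in a shell $A_j$ with $0\le j<k$, with direction in $Q$, at a time in $I_{k-1}\subset I_j$. Both $\mu(\rho)$ and $\mu_*$ are constant along the path. So \eqref{Pk} at $(x,t)$ follows from the induction hypothesis.

Suppose that the path stops at $t'=t_1-\tau_{k-1}$ with $\sigma<L$. If $\tau_{k-1}<t_1$, then \eqref{rate} gives
\[
\sigma\ge C^{-1}\beta e^{0.99\alpha k}(\tau_{k-1}-\tau_k)=C^{-1}(e^{0.99\alpha}-1)\Theta .
\]
We fix $\Theta$ so that the right side exceeds $L$, which excludes this possibility. Hence $\tau_{k-1}=t_1$. This means that $t'=0$ and, as $t_1\ge\beta/2$, that $k<k_*$. By (T) the particle started in $\mathcal E$, and \eqref{Pk} follows from \eqref{hyp}. The induction is complete.

The time $t_1$ belongs to every $I_k$. By \eqref{Pk}, for all small $r>0$,
\[
\mu(\rho(r\omega_0,t_1))-\mu(\rho(r\omega_1,t_1))\ge(1-2\eta_1)\epsilon>0 .
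\]
This contradicts the continuity of $\rho(\cdot,t_1)$ at the vertex. Hence $T^*\le\beta$.

\emph{Step 3. Smooth data.} Put
\[
\rho_0=1+(\rho_1-1)\psi_1(\omega)\psi_2(r),
\]
with smooth $\psi_1,\psi_2$ taking values in $[0,1]$. Here $\psi_1$ is symmetric, equals $1$ on $Q'\cap\cS_1$ and vanishes on $Q'\cap\cS_2$. The function $\psi_2$ is compactly supported in $(0,2r_0)$, equals $1$ on $[r_{k_*+m+2},r_0]$, and satisfies $|r\psi_2'|\le C$. Then $\rho_0\in C^\infty(\overline\Omega)$, $\rho_0=1$ near the vertex, and $\|r\nabla\mu(\rho_0)\|_\infty\le C$.

Let $u^\circ$ solve \eqref{stokes} with viscosity $\mu(\rho_0)$ and $f=\beta\rho_0g_0$. By Lemma \ref{global}, $u^\circ\in W^{1,\infty}$ and $\|u^\circ\|_{H^2}\le C\beta$. If $\mu$ is $C^\infty$, then $u^\circ$ is smooth away from the vertex. Near the vertex $\mu(\rho_0)=1$ and $f=0$. So Lemma \ref{local} on rescaled shells gives $|\nabla^lu^\circ|\le C_lr^{1-l}$ there, with constants which may depend on all the parameters.

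It remains to cut off $u^\circ$ near the vertex. Let $\ell>0$ be small and $\zeta^\ell=\zeta(r/\ell)$. The flux of $u^\circ$ through each sphere is zero. So for each $r$ the problem
\[
\Delta_S\phi_r=r\,(\zeta^\ell)'(r)\,u^\circ(r\omega)\cdot\omega,\qquad\partial_n\phi_r=0
\]
has a unique solution of mean zero. It vanishes unless $\ell/2\le r\le\ell$. Define
\[
u_0=\zeta^\ell u^\circ-W[\phi_r].
\]
This field is symmetric and solenoidal. It satisfies \eqref{slip} near the vertex, vanishes for $r<\ell/2$, equals $u^\circ$ for $r>\ell$, and is smooth in between. By scaling, $\|u_0-u^\circ\|_{H^2}=O(\ell^{1/2})$. Condition \eqref{comp} holds with
\[
g=\beta\rho_0g_0-\Delta(u_0-u^\circ).
\]
For small $\ell$ we have $\|g-\beta\rho_0g_0\|_2\le\beta^2/2$ and $\|u_0\|_{H^2}\le C\beta$.

Thus \eqref{hyp} holds with strict margins, and so it also holds in an $L^\infty\times L^2$ neighbourhood of $(\rho_0,g)$. Taking $\epsilon$ and $\beta$ small in terms of $\kappa$ completes the proof. \qed

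\end{document}
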